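\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\grad}{\operatorname{grad}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof of the classification of hypersurfaces with a totally geodesic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Tojeiro classified locally the Euclidean hypersurfaces of dimension at least three that admit a totally geodesic foliation of codimension one. We give a short and self-contained proof of their theorem, including its converse. The point is that the foliation descends to the Gauss image, where the condition of being totally geodesic becomes the differential equation that appears in the classification. The same argument works in the sphere and in hyperbolic space.
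\end{abstract}

Dajczer, Rovenski and Tojeiro \cite{drt} asked for a description of the hypersurfaces $f\colon M^n\to\R^{n+1}$, $n\geq 3$, that admit a \emph{totally geodesic foliation} of codimension one, that is, one whose leaves have vanishing second fundamental form in $M^n$. Three constructions give examples. \emph{Ruled} hypersurfaces are foliated by open pieces of $(n-1)$-dimensional affine subspaces. \emph{Partial tubes} are swept out by a hypersurface of a normal space of a curve under normal parallel transport. \emph{Surfacelike} hypersurfaces are products of a Euclidean factor with a surface of $\R^3$ or with the cone over a surface of $\Sf^3$.

Besides treating the case of complete leaves, the paper \cite{drt} shows that any further local example is an envelope of a one-parameter family of flat hypersurfaces. The local problem was then settled by Dajczer and Tojeiro \cite{dt}. Away from flat points, the further examples have rank two, and their Gauss image and support function solve one and the same equation
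$$
\varphi_{uv}+a\varphi_v+b\varphi=0,\qquad b\neq 0.
$$

The proof in \cite{dt}, the only one we know of, has three ingredients: a result of \cite{drt} on curvature invariant distributions, the decomposition theorem of \cite{to} for immersions of product manifolds, and a lemma that transfers the problem to the Gauss image. That lemma needs the expressions of the shape operator, the splitting tensor and the Levi-Civita connection in the Gauss parametrization, and it involves an argument by contradiction on the curvature of the Gauss image.

Our purpose is to prove the theorem without these ingredients. Let $N$ be the Gauss map and $\xi$ the unit normal to the leaves within the hypersurface. The foliation is totally geodesic exactly when $d\xi=\omega N$ along the leaves, for some one-form $\omega$. Where $\omega$ vanishes identically, the hypersurface is a partial tube. Where $\omega\neq0$, equality of mixed partial derivatives shows that both $\xi$ and the foliation descend to the Gauss image. There, unless the hypersurface is ruled, $d\xi=\omega N$ is the equation displayed above. The last section carries the argument over to nonflat space forms. We do not discuss the global results of \cite{drt} and \cite{dt}.

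The two theorems below and the notion of type $D$ are due to \cite{dt}, and the division into three cases comes from \cite{drt}. Lemma \ref{nullity} is a form of the Gauss equation argument of \cite{drt}, and the identity in its proof also appears in \cite{kvy}. Projecting data along the relative nullity is standard for submanifolds of rank two (see, for instance, \cite{ff}), and \cite{dt} already does so for the normal to the leaves. The saving here comes from projecting the leaves as well, and from differentiating only in the ambient space.

\section{Preliminaries}

This section fixes the notation and proves the elementary facts that we need about two known constructions. All objects are smooth. The derivative of a scalar or vector valued function $\varphi$ along a tangent vector $Z$ is written $Z\varphi$ or $\varphi_*Z$.

\subsection{Totally geodesic foliations}

Let $f\colon M^n\to\R^{n+1}$ be an isometric immersion with a local unit normal $N$. Its shape operator $A$ is given by $N_*=-f_*A$, and $\Delta=\ker A$ is its \emph{relative nullity}. By the Gauss equation, $M^n$ is flat at any point where $A$ has rank at most one.

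Let $\F$ be a foliation of $M^n$ of codimension one with tangent distribution $D$. Let $\xi$ be a local unit vector field spanning $f_*D^\perp$, viewed as a map into $\R^{n+1}$. Define a linear form $\omega$ on $D$ by
$$
\omega(Z)=\<\xi_*Z,N\>=-\<\xi,N_*Z\>.
$$
A leaf is totally geodesic if and only if its unit normal is parallel along it in $M^n$. Hence $\F$ is totally geodesic if and only if the derivatives of $\xi$ along $D$ are multiples of $N$, that is,
\begin{equation}\label{tg}
\xi_*Z=\omega(Z)N\quad\mbox{for all } Z\in D.
\end{equation}

\subsection{Partial tubes over curves}

Let $c\colon I\to\R^{n+1}$ be a unit speed curve, and let $\eta_1,\dots,\eta_n$ be an orthonormal normal frame along $c$ that is parallel, meaning that each $\eta_i'$ is a multiple of $c'$. An immersion $f\colon M_0^{n-1}\times I\to\R^{n+1}$ of the form
\begin{equation}\label{tube}
f(x,t)=c(t)+\sum_i r_i(x)\eta_i(t)
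\end{equation}
is a \emph{partial tube over $c$} with fiber $r=(r_1,\dots,r_n)$; see \cite{cw}. The derivatives of \eqref{tube} along $M_0$ are orthogonal to $c'$, and $f_t=(1-\<c'',f-c\>)c'$. So \eqref{tube} is an immersion precisely when $r$ is one and $\<c'',f-c\>\neq1$ everywhere. For the foliation by the slices $M_0\times\{t\}$ we have $\xi=c'(t)$, hence \eqref{tg} holds with $\omega=0$.

The converse is a special case of the results in \cite{to}, but it can be checked directly, as for the classical Monge surfaces.

\begin{proposition}\label{ptube}
If $\xi$ is constant along the leaves of $\F$, then $f$ is locally a partial tube over a curve.
\end{proposition}

\begin{proof}
Identify a neighborhood of a given point with $M_0\times I$, where $M_0$ is connected, so that the slices $M_0\times\{t\}$ lie in leaves and the $t$-curves are their orthogonal trajectories. Fix $x_0\in M_0$ and let $t$ be the arclength of $c(t)=f(x_0,t)$. Then $\xi(x,t)=\pm c'(t)$. The function $\<f-c,c'\>$ is therefore constant on each slice, and it vanishes at $x_0$. Thus $f-c$ is normal to $c$. Since $f_t$ and $\eta_i'$ are multiples of $c'$,
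$$
\frac{\partial}{\partial t}\<f-c,\eta_i\>=\<f_t-c',\eta_i\>+\<f-c,\eta_i'\>=0,
$$
and \eqref{tube} follows.
\end{proof}

\subsection{The Gauss parametrization}

Let $g\colon L^2\to\Sf^n\subset\R^{n+1}$ be an immersed surface with the induced metric, and let $\gamma\in C^\infty(L)$. The \emph{Gauss parametrization} \cite{dg} determined by $(g,\gamma)$ is the restriction to its regular points of the map
$$
\psi(y,w)=\gamma(y)g(y)+g_*\grad\gamma(y)+w,
$$
defined on the normal bundle $N_gL$ of $g$ in $\Sf^n$.

We use it in implicit form. Say that a hypersurface $f\colon M^n\to\R^{n+1}$ is \emph{given by the pair} $(g,\gamma)$ if there is a submersion $\pi\colon M^n\to L^2$ such that
\begin{equation}\label{gauss}
\<f,g\>=\gamma\quad\mbox{and}\quad\<f,Wg\>=W\gamma\quad\mbox{for all } W\in\mathfrak{X}(L).
\end{equation}
Here and below, functions on $L^2$ are regarded as functions on $M^n$ by means of $\pi$. Clearly $\psi$ satisfies \eqref{gauss} with $\pi(y,w)=y$. In turn, \eqref{gauss} says that $w=f-\gamma g-g_*\grad\gamma$ takes values in $N_gL$, so that $f=\psi\circ(\pi,w)$. As $f$ is an immersion and $N_gL$ has dimension $n$, the map $(\pi,w)$ is a local diffeomorphism into the regular set of $\psi$. The two descriptions thus agree up to a local change of parameters.

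\begin{proposition}\label{pgauss}
\textup{(i)} If $f$ is given by $(g,\gamma)$, then $g\circ\pi$ is a unit normal to $f$.

\textup{(ii)} If $A$ has rank two everywhere, then $f$ is locally given by a pair $(g,\gamma)$ with $N=g\circ\pi$, where $\pi$ maps onto a disk $L^2$, has connected fibers and satisfies $\ker\pi_*=\Delta$.
\end{proposition}

\begin{proof}
Differentiating the first equation in \eqref{gauss} gives
$$
\<f_*Z,g\>=(\pi_*Z)\gamma-\<f,g_*\pi_*Z\>.
$$
So, given the first equation, the second holds if and only if $g\circ\pi$ is normal to $f$. This proves (i). In (ii), the constant rank theorem applied to $N$ provides $g$ and $\pi$. Since $Z\<f,N\>=\<f,N_*Z\>$ vanishes for $Z\in\Delta$, the support function $\<f,N\>$ is constant on the fibers of $\pi$. It thus defines $\gamma\in C^\infty(L)$, and \eqref{gauss} holds.
\end{proof}

\section{Pairs of type $D$}

Here we recall the pairs introduced in \cite{dt} and derive an identity that serves for both directions of the classification.

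A surface $g\colon L^2\to\Sf^n$ is \emph{of type $D$} if it has pointwise linearly independent vector fields $X,Y$ such that, everywhere,
$$
\|Y\|=1,\qquad\<X,Y\>\neq0,\qquad\nabla_XY=0,\qquad\alpha_g(X,Y)=0,
$$
where $\nabla$ is the induced connection and $\alpha_g$ the second fundamental form. The Gauss formula reads $X(Yg)=g_*\nabla_XY+\alpha_g(X,Y)-\<X,Y\>g$. Hence the last two conditions together say that $g$ solves
\begin{equation}\label{D}
X(Y\varphi)+\<X,Y\>\varphi=0.
\end{equation}
If $\gamma\in C^\infty(L)$ solves \eqref{D} too, then $(g,\gamma)$ is a \emph{pair of type $D$}. In coordinates with $X=\sigma\partial_u$ and $Y=\rho\partial_v$, equation \eqref{D} takes the form used in \cite{dt}, namely
$$
\varphi_{uv}+a\varphi_v+b\varphi=0,\qquad a=\rho_u/\rho,\quad b=\<g_u,g_v\>\neq0.
$$

\begin{proposition}\label{pkey}
Let $f$ be given by a pair $(g,\gamma)$ such that $g$ solves \eqref{D}. Then every tangent vector $Z$ of $M^n$ with $\pi_*Z=X$ satisfies
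\begin{equation}\label{key}
X(Y\gamma)+\<X,Y\>\gamma=\<f_*Z,Yg\>.
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $Y\gamma=\<f,Yg\>$ along $Z$, and use that
$\<f,X(Yg)\>=-\<X,Y\>\<f,g\>=-\<X,Y\>\gamma$.
\end{proof}

\section{The Euclidean case}

We now prove the classification, after a look at the simplest examples.

A hypersurface is \emph{cylindrical surfacelike} if it has the form $f(y,z)=(h(y),z)$, where $h\colon L^2\to\R^3$ is a surface and $z\in\R^{n-2}$. It is \emph{conical surfacelike} if it has the form $f(y,s,z)=(sh(y),z)$, where $h\colon L^2\to\Sf^3$ is a surface, $s>0$ and $z\in\R^{n-3}$. In both cases $h$ is taken to be foliated by geodesics, as is always possible locally. The products of these geodesics with the remaining factors satisfy \eqref{tg}. Indeed, $\xi$ is the unit normal to the geodesics within the surface $h$. It does not depend on $s$ or $z$, and its derivative along a geodesic is a multiple of the normal of $h$ in $\R^3$ or $\Sf^3$, which is $N$.

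Call a pair $(g,\gamma)$ of type $D$ \emph{trivial} if $g$ is totally geodesic, or if $\gamma=0$ and $g(L)$ lies in an umbilical three-dimensional sphere of $\Sf^n$. This covers the pairs that Section 3 of \cite{dt} excludes from type $D$ by convention.

\begin{proposition}\label{ptrivial}
A hypersurface given by a trivial pair of type $D$ is locally surfacelike.
\end{proposition}

\begin{proof}
If $g$ is totally geodesic, then locally it lies in a three-dimensional linear subspace $V$. Then $\psi(y,w)=h(y)+w$, with $h=\gamma g+g_*\grad\gamma\in V$ and $w\in V^\perp$. At regular points $h$ is an immersion, so $\psi$ is cylindrical.

In the other case, $g$ lies in a translate of a four-dimensional linear subspace $V$. Then $X(Yg)\in V$, so $g\in V$ by \eqref{D}. If $h$ is a local unit normal to $g$ in $\Sf^n\cap V$, then $\psi=sh(y)+z$ with $s\in\R$ and $z\in V^\perp$. At regular points $h$ is an immersion and $s\neq0$. Choosing the sign of $h$ so that $s>0$, we see that $\psi$ is conical.
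\end{proof}

\begin{theorem}[Dajczer--Tojeiro \cite{dt}]\label{main}
Let $f\colon M^n\to\R^{n+1}$, $n\geq3$, be an isometric immersion. Assume that $M^n$ has no flat points and admits a totally geodesic foliation $\F$ of codimension one. Then every point of an open dense subset of $M^n$ has a neighborhood on which $f$ is one of the following:
\begin{itemize}
\item[(i)] a partial tube over a curve;
\item[(ii)] a ruled hypersurface;
\item[(iii)] a cylindrical or conical surfacelike hypersurface;
\item[(iv)] the Gauss parametrization of a nontrivial pair of type $D$.
\end{itemize}
Conversely, every hypersurface in this list admits a totally geodesic foliation of codimension one.
\end{theorem}

We need one consequence of \eqref{tg}.

\begin{lemma}\label{nullity}
Under the hypotheses of Theorem \ref{main}, at any point where $\omega\neq0$ we have $\Delta=\ker\omega\subset D$. In particular, $A$ has rank two there.
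\end{lemma}

\begin{proof}
In coordinates on a leaf, \eqref{tg} reads $\partial_i\xi=\omega(\partial_i)N$. The part of $\partial_j\partial_i\xi=\partial_i\partial_j\xi$ orthogonal to $N$ is $\omega(\partial_i)\partial_jN=\omega(\partial_j)\partial_iN$. Thus
$$
\omega(Z)AT=\omega(T)AZ\quad\mbox{for all } Z,T\in D.
$$
Taking $\omega(Z)\neq0$ gives $\ker\omega\subset\Delta$. Equality holds because $\dim\ker\omega=n-2$, while $\dim\Delta\leq n-2$ at a nonflat point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the closed subsets
$$
P=\{x\in M^n:\omega=0\mbox{ at }x\},\qquad
R=\{x\in M^n:A(D)\subset D^\perp\mbox{ at }x\},
$$
which do not depend on the signs of $N$ and $\xi$. The complement of their boundaries is open and dense. Each of its points is interior to $P$, interior to $R$, or outside $P\cup R$.

On the interior of $P$, the field $\xi$ is constant along the leaves by \eqref{tg}, and Proposition \ref{ptube} gives (i). On the interior of $R$, the second fundamental form of $f$ vanishes on $D\times D$. The leaves are then totally geodesic in $\R^{n+1}$, which gives (ii).

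Near a point outside $P\cup R$, write $D=\ker dv$ for a real function $v$. By Lemma \ref{nullity}, after shrinking the neighborhood we may take $g,\gamma$ and $\pi$ as in Proposition \ref{pgauss}(ii). Since $\ker\pi_*=\Delta=\ker\omega\subset D$, the function $v$ is constant on the fibers of $\pi$, and so is $\xi$ by \eqref{tg}. Hence both descend to $L^2$, where they give two vector fields. First, let $X$ span $\ker dv$ on $L^2$, so that
$$
D=\pi_*^{-1}(\spa\{X\}).
$$
Second, $\xi$ belongs to $f_*D^\perp\subset f_*\Delta^\perp=N_*TM=g_*TL$, so that
$$
\xi=Yg
$$
for a unit vector field $Y$ on $L^2$.

We claim that these fields make $(g,\gamma)$ a pair of type $D$. Take any point $x$ of the neighborhood and any $Z\in T_xM$ with $\pi_*Z=X$. Then $Z$ lies in $D$ but not in $\Delta=\ker\omega$, so
$$
\<X,Y\>=\<N_*Z,\xi\>=-\omega(Z)\neq0.
$$
Equation \eqref{tg} now reads $X(Yg)=-\<X,Y\>g$, that is, $g$ solves \eqref{D}. So does $\gamma$, by \eqref{key}, because $\<f_*Z,\xi\>=0$. Finally, if $X$ and $Y$ were collinear at $\pi(x)$, then $f_*A(D)=\spa\{Xg\}=\spa\{\xi\}$ at $x$, contrary to $x\notin R$. This proves the claim. If the pair is nontrivial we have (iv), and otherwise Proposition \ref{ptrivial} gives (iii).

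As for the converse, (i) and (iii) were checked when they were defined. In (ii) the rulings are totally geodesic in $\R^{n+1}$, hence in $M^n$. So let $f$ be given by a pair of type $D$, and let $\F$ be the pullback by $\pi$ of the foliation of $L^2$ by the integral curves of $X$. Its tangent spaces are spanned by the vectors $Z$ with $\pi_*Z=X$. By Proposition \ref{pgauss}(i) we may take $N=g$, so the unit vector $\xi=Yg$ is tangent to $f$. For each such $Z$, equations \eqref{key} and \eqref{D} give
$$
\<f_*Z,\xi\>=0\quad\mbox{and}\quad\xi_*Z=-\<X,Y\>N.
$$
Thus $\xi$ is the unit normal to $\F$ and satisfies \eqref{tg}.
\end{proof}

\begin{remark}
In \cite{dt} the direction of our $X$ is obtained by applying the inverse of the operator $\gamma I+\operatorname{Hess}\gamma-A_w$ to a vector orthogonal to $Y$, where $A_w$ is the shape operator of $g$ with respect to $w$. The curvature argument mentioned in the introduction is what shows there that the result does not depend on $w$. That question does not arise above, since $X$ is tangent to the level curves of a function on $L^2$.
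\end{remark}

\section{The spherical and hyperbolic cases}

We finish with the changes needed when the ambient space has curvature $\e=\pm1$.

Let $\R^{n+2}_\mu$ be the flat space of index $\mu=(1-\e)/2$. Realize the space form $\Q_\e^{n+1}$ as a connected component of the quadric $\<p,p\>=\e$, and let $\Sf^{n+1}_\mu$ be the quadric $\<p,p\>=1$. The four classes are now as follows.

A hypersurface is \emph{ruled} if it has a foliation of codimension one whose leaves are totally geodesic in $\Q_\e^{n+1}$. A \emph{partial tube} is an immersion into $\Q_\e^{n+1}$ of the form \eqref{tube}, where $c$ lies in $\Q_\e^{n+1}$ and its parallel normal frame there is completed by $\eta_{n+1}=c$.

Let $V\subset\R^{n+2}_\mu$ be a linear subspace isometric to $\R^4_\mu$ and let $h\colon L^2\to\Q_\e^{n+1}\cap V$ be a surface. The \emph{generalized cone} over $h$ is
\begin{equation}\label{cone}
f=sh(y)+z,\qquad s>0,\quad z\in V^\perp,\quad \e s^2+\|z\|^2=\e.
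\end{equation}
In \cite{dt} the surface $h$ may lie in any three-dimensional umbilical submanifold, but this special case will suffice.

The \emph{Gauss parametrization} of a spacelike surface $g\colon L^2\to\Sf^{n+1}_\mu$ is the map $\psi(y,w)=w$, restricted to its regular points, on the $n$-manifold
$$
\Lambda=\{(y,w)\in N_gL: w\in\Q_\e^{n+1}\}.
$$
Surfaces of type $D$ are defined as in Section 2. We call such a surface \emph{trivial} if it lies in a translate of a subspace $V$ as above. This covers the surfaces that \cite{dt} excludes by convention.

\begin{theorem}[Dajczer--Tojeiro \cite{dt}]
Let $f\colon M^n\to\Q_\e^{n+1}$, $n\geq3$, $\e=\pm1$, be an isometric immersion. Assume that $M^n$ admits a totally geodesic foliation of codimension one, and that at each point some sectional curvature differs from $\e$. Then, near every point of an open dense subset, $f$ is a partial tube over a curve, a ruled hypersurface, a generalized cone, or the Gauss parametrization of a nontrivial surface of type $D$.
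\end{theorem}

\begin{proof}
Regard $f$, $N$ and $\xi$ as maps into $\R^{n+2}_\mu$. For $Z\in D$ we have $\<\xi_*Z,f\>=-\<\xi,f_*Z\>=0$, so \eqref{tg} still holds. The curvature hypothesis says that $A$ has rank at least two, so Lemma \ref{nullity} holds with the same proof. So does Proposition \ref{ptube}, because $\eta_{n+1}'=c'$.

Where $A$ has rank two, factor $N=g\circ\pi$ as in Proposition \ref{pgauss}(ii). The surface $g$ is spacelike, since $g_*TL=f_*\Delta^\perp$. As $f$ is orthogonal to $N$ and to $f_*TM$, equations \eqref{gauss} hold with $\gamma=0$. They say that $(\pi,f)$ maps into $\Lambda$. This map is a local diffeomorphism, and $f=\psi\circ(\pi,f)$.

The proof of Theorem \ref{main} now applies and shows that, locally on an open dense subset, $f$ is a partial tube, is ruled, or is the Gauss parametrization of a surface $g$ of type $D$. If $g$ is trivial, then $g\in V$ by \eqref{D}, as in Proposition \ref{ptrivial}. Let $h$ span the orthogonal complement of $g$ and $g_*TL$ in $V$, with $\<h,h\>=\e$. Then $N_gL=\spa\{h\}\oplus V^\perp$, so $\psi=sh(y)+z$ with $z\in V^\perp$. At regular points $h$ is an immersion and $s\neq0$. Choosing the sign of $h$ so that $s>0$ gives \eqref{cone}.
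\end{proof}

\end{document}
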